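\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}
\title{The waiting time for $m$ mutations in a recombining population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Moran population of size $N$ needs a mutation at each of $m$ loci. Mutations arise at rate $\mu$, a fraction $r$ of births involve recombination, and incomplete combinations are neutral or share a cost $\delta$. For every $m$ we determine, up to constant factors, the time until the complete genotype appears. The estimate is uniform in $N$, $\mu$, $r$ and $\delta$, apart from a logarithmic window of values of $N\delta$. We also determine the time until the complete genotype becomes established, when its advantage is large enough to withstand recombination. The answer is an explicit minimum over the trees by which the genotype can be assembled. When $N\mu$ and $Nr$ are of order one, the waiting time is of order $N^{1-1/w_m}$, where $\log w_m \sim (\log m)^2/(2\log 2)$. Without recombination, $w_m$ is replaced by $2^{m-1}$.
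\end{abstract}

\section{Introduction}

Many adaptations require several mutations, none of which is useful until all are present. New regulatory sequences are one example \cite{DS}, and the same question arises in multi-stage models of cancer \cite{AD}. A population in this position must cross a fitness plateau if the intermediate genotypes are neutral, and a fitness valley if they are harmful. It can do so without any intermediate becoming common, which is known as stochastic tunneling \cite{IMN}.

For asexual populations the crossing time has been studied in detail. Building on \cite{DSS}, Schweinsberg \cite{S} found all the limit laws of the waiting time for $m$ neutral mutations with equal rates. Weissman, Desai, Fisher and Feldman \cite{WDFF} gave a heuristic theory for valleys of any width. Rigorous results for valleys in models with competition appear in \cite{BCS, EK}. In all of this work the mutations accumulate along one line of descent.

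Recombination can bring together mutations that arose in different individuals, but it also breaks up combinations that have already formed. The balance between these effects is one of the oldest questions about the value of sex (see \cite{EF} and its references). For two loci, the crossing time was analyzed by Weissman, Feldman and Fisher \cite{WFF} and by Altland, Fischer, Krug and Szendro \cite{AFKS}. Ghafari and Weissman \cite{GW} treated plateaus with three loci. They also treated wider plateaus when recombination is frequent enough to keep the population near linkage equilibrium. These studies rest on approximations and simulation. The rigorous two-locus results in \cite{CEY, BP, U} concern mutations that are beneficial separately. We know of no earlier result, even a heuristic one, that covers all $m$ and all recombination rates. The purpose of this paper is to prove one.

The model is as follows. Fix $m \geq 2$ and write $[m] = \{1, \dots, m\}$. Each of $N$ individuals has a genotype, which is the set of loci at which it carries a mutation. We call $\emptyset$ the wild type and $[m]$ the complete type. Initially everyone is wild type.
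\begin{itemize}
\item Each individual is replaced at rate one. With probability $1-r$, the newborn is a copy of a uniformly chosen parent. With probability $r$, two parents are chosen independently and uniformly, and a set $S \subset [m]$ is drawn from a law $\nu$. The newborn then takes the loci in $S$ from the first parent and the other loci from the second.
\item Each locus of each individual mutates at rate $\mu$. Mutations are not reversed.
\item Each wild type individual gives birth at an additional rate $\delta$, and each complete individual at an additional rate $s$. Such a newborn is a copy of its parent and replaces a uniformly chosen individual.
\end{itemize}
We assume that $\nu(\{1, \dots, i\}) \geq \nu_0 > 0$ for $1 \leq i < m$, which covers both single crossovers and independent assortment. Throughout, $N \geq 2m$, $0 < \mu \leq 1$ and $r, \delta, s \in [0,1]$. Let $Y_B(t)$ be the number of individuals at time $t$ whose genotype contains $B$. We study
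$$\tau_m = \inf\{t: Y_{[m]}(t) \geq 1\} \qquad \mbox{and} \qquad \sigma_m = \inf\{t: Y_{[m]}(t) \geq 1/s\}.$$
The first is the time at which the complete type appears, and it does not depend on $s$. The second is the time at which the complete type becomes established. When $r = \delta = 0$, the time $\tau_m$ is the one studied in \cite{S}, except that the $j$th mutation occurs at rate $(m-j+1)\mu$.

The new difficulty is that several rare families must be alive at the same time, and any of them may itself have come from an earlier coincidence. The fastest route can involve many families that collect mutations in parallel and then merge. Section 2 states the results, and section 3 contains preliminaries. Sections 4 and 5 prove the upper and lower bounds, and section 6 evaluates the answer in special cases.

\section{Main results}

We begin with a heuristic, which extends the counting arguments of \cite{S, WDFF, WFF}. A neutral family reaches size $x$ with probability of order $1/x$, and it then lives for a time of order $x$. If its members are also lost at rate $\kappa$, it is unlikely to exceed size $1/\kappa$. For single mutants $\kappa = \delta$. For multiple mutants, which recombination breaks up, $\kappa$ is of order $\max\{r, \delta\}$.

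Suppose founders of some genotype arrive at rate $f$ during a total time $u$. If $f \geq 1$, the genotype is present throughout, with about $f \min\{u, 1/\kappa\}$ members. If $f < 1$, its largest families have size $\min\{uf, 1/\kappa\}$, and they are present for a total time $uf$. The next genotype that we need must then arise within this shorter time. To turn this into a formula, we have to specify the order in which genotypes are made.

\subsection{Plans}

A \emph{plan} is a sequence of steps, each of which creates a subset of $[m]$ called a block. A block is \emph{available} from its creation until it is used as an input. There are three kinds of steps.
\begin{itemize}
\item A \emph{seed} creates $\{a\}$, where $a$ is a locus that has not been used before.
\item A \emph{mutation step} takes an available block $A$ and an unused locus $a$, and creates $A \cup \{a\}$.
\item A \emph{recombination step} takes two available blocks and creates their union.
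\end{itemize}
The last step must create $[m]$. A plan with $k$ seeds therefore has $m-k$ mutation steps, $k-1$ recombination steps, and $n = m+k-1$ steps in all. Write $i \to j$, and call $j$ the successor of $i$, if the block created at step $i$ is an input of step $j$. When $r = 0$ we allow only plans with $k = 1$.

Let $\kappa_j = \delta$ if steps $1, \dots, j$ are all seeds, and let $\kappa_j = \max\{r, \delta\}$ otherwise. Given $T \geq 1$, put $u_0 = T$, and for $j = 1, \dots, n$ define
\begin{equation}\label{flux}
f_j = \begin{cases} N\mu & \mbox{for a seed,} \\ \mu x_i & \mbox{for a mutation step with } i \to j, \\ r x_i x_{i'}/N & \mbox{for a recombination step with } i, i' \to j, \end{cases}
\end{equation}
\begin{equation}\label{rec}
u_j = u_{j-1} \min\{1, f_j\}, \qquad \ell_j = \min\{u_j, 1/\kappa_j\}, \qquad x_j = \ell_j \max\{1, f_j\}.
\end{equation}
In the heuristic, $x_j$ is the number of carriers of the $j$th block, $\ell_j$ is the time over which this number stays roughly constant, and $u_j$ is the total time for which all the available blocks are present together. For $h \geq 1$, let
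$$T_h = \min\{T \geq h: u_n \geq h \mbox{ for some plan}\}.$$
The number of plans depends only on $m$, so this is a finite calculation.

\subsection{The order of the waiting time}

Fix $K \geq 1$. We consider two cases, and define a time scale $\bar T_h$ in each:
\begin{align}
&\mbox{plateau or shallow valley:} & \delta &\leq K(\mu + 1/N), & \bar T_h &= \min\{T_h, 1/\mu\}; \label{shallow} \\
&\mbox{deep valley:} & \delta &\geq 32m^2\big(\mu + N^{-1}\log(e/\mu)\big), & \bar T_h &= T_h. \label{deep}
\end{align}
The term $1/\mu$ is the time needed for the mutations simply to take over the population. Below, $c$ and $C$ denote positive constants that depend only on $m$, $\nu_0$ and $K$, and may change from line to line. We write $a \asymp b$ if $a/b$ is bounded away from zero and infinity.

\begin{Theo}\label{main}
Suppose (\ref{shallow}) or (\ref{deep}) holds. Then for all $t \geq 1$,
$$P(\tau_m \leq t) \leq C (t/\bar T_1)^c \qquad \mbox{and} \qquad P(\tau_m > t) \leq C e^{-ct/\bar T_1}.$$
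In particular, $c \bar T_1 \leq 1 + E[\tau_m] \leq C \bar T_1$.
\end{Theo}

\begin{Theo}\label{estab}
There is a constant $K_1$, depending only on $m$, $\nu_0$ and $K$, with the following property. Suppose (\ref{shallow}) or (\ref{deep}) holds and $s \geq K_1(r + \delta + \mu + 1/N)$. Let $h = 1/s$. Then for all $t \geq h$,
$$P(\sigma_m \leq t) \leq \frac{C}{\log(2 + \bar T_h/t)} \qquad \mbox{and} \qquad P(\sigma_m > t) \leq C e^{-ct/\bar T_h}.$$
In particular, $c \bar T_h \leq h + E[\sigma_m] \leq C \bar T_h$. After time $\sigma_m$, the number of complete individuals reaches $N$ before it reaches zero with probability at least $1/5$.
\end{Theo}

The proof also shows that recombination is never much of a hindrance in this setting.

\begin{Cor}\label{mono}
The bounds on $P(\tau_m \leq t)$ and $P(\sigma_m \leq t)$ remain true, with the same $\bar T_h$, if the population recombines with any probability $r' \leq r$ and any law $\nu'$. Consequently, increasing $r$ cannot increase $1 + E[\tau_m]$ by more than a constant factor.
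\end{Cor}

Unlike the asexual results in \cite{S}, these theorems give orders of magnitude and not limit laws. If $K = 64m^2$, the only depths left out satisfy $K < N\delta < K \log(e/\mu)$, where fixation of harmful intermediates can compete with tunneling. Some restriction on $r/s$ in Theorem \ref{estab} is to be expected, because for $r > s$ the crossing time is predicted to be exponentially long in large populations \cite{WFF, AFKS}.

\subsection{The case $N\mu \asymp 1$}

For $1 \leq k \leq m$, define integers $z_1 = \dots = z_k = 1$ and
\begin{equation}\label{zdef}
z_{k+j} = 1 + \sum_{i=1}^{j + (j+k-m)^+} z_i, \qquad j = 1, \dots, m-1.
\end{equation}
Let $w_{m,k} = z_{k+m-1}$ and $w_m = \min_k w_{m,k}$. Then $w_{m,1} = 2^{m-1}$ and $w_{m,2} = F_{m+2}$, where $F_1 = F_2 = 1, F_3 = 2, \dots$ are the Fibonacci numbers. The values of $w_2, \dots, w_7$ are $2, 4, 8, 13, 21, 32$.

\begin{Theo}\label{diff}
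Suppose $\delta = 0$ and $\mu \asymp 1/N$ as $N \rightarrow \infty$. Let $r_m = N^{-2 + F_{m+2}/2^{m-1}}$.
\begin{enumerate}
\item If $r = O(r_m)$, then $E[\tau_m] \asymp N^{1 - 2^{-(m-1)}}$, as for an asexual population. If $r/r_m \rightarrow \infty$, then $E[\tau_m] = o(N^{1 - 2^{-(m-1)}})$.
\item If $r \asymp 1/N$, then $E[\tau_m] \asymp N^{1 - 1/w_m}$. Moreover, $\log w_m \sim (\log m)^2/(2 \log 2)$ as $m \rightarrow \infty$.
\item If $r \asymp 1$, then $E[\tau_m] \asymp N^{1 - 2/(m+1)}$.
\end{enumerate}
\end{Theo}

Part 2 is the usual diffusion scaling of population genetics. It shows an effect that cannot be seen with two or three loci: in this scaling, recombination changes the order of the waiting time exactly when $m \geq 5$.

For $m = 5$, an optimal plan reads as follows. Over a time $N^{12/13}$, single mutants reach size $N^{12/13}$ and produce a family of $N^{11/13}$ double mutants. While this family lives, a second family of $N^{10/13}$ double mutants arises at two other loci. While both live, the first gives rise to $N^{8/13}$ triple mutants, and one of these recombines with the second family. Without recombination the wait would be $N^{15/16}$.

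Part 1 shows that very little recombination is needed on a wide plateau. The exponent of $r_m$ tends to $-2$, so recombination can matter even if the whole population has only one recombination event every $N^{1-\epsilon}$ generations.

\subsection{Deep valleys}

When the valley is deep enough, every family is limited by selection or recombination, and $T_h$ has a closed form.

\begin{Theo}\label{valley}
Suppose (\ref{deep}) holds, $N\mu \geq 1$ and $\delta^2 \geq \mu/h$. Then
$$T_h = \frac{h}{N \max\{r, \delta\}} \bigg( \frac{\delta}{\mu} \bigg)^m,$$
provided that the right-hand side is at least $\max\{h, 1/\delta\}$.
\end{Theo}

In this regime recombination speeds up the crossing by a factor of order $1 + r/\delta$, whatever the width of the valley. For $m = 2$ the formula agrees with the rate $2\mu^2/\delta + r(\mu/\delta)^2$ per individual at which double mutants are produced in \cite{AFKS}.

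\section{Preliminaries}

We will often use the condition
\begin{equation}\label{star}
T \leq 1/\mu \qquad \mbox{or} \qquad \delta \geq \mu + 1/N.
\end{equation}

\begin{Lemma}\label{basic}
The following hold for every plan.
\begin{enumerate}
\item The ratio $u_n/T$ is nondecreasing in $T$. If $h \leq T < T_h$, then $u_n \leq hT/T_h$. Also, $T_h \leq h\mu^{-m}$.
\item If $\mu$ and $r$ are multiplied by factors in $[1/\Lambda, \Lambda]$, then $T_h$ changes by a factor of at most $\Lambda^C$.
\item We have $u_{n-1} f_n = T N \mu^m r^{k-1} \ell_1 \cdots \ell_{n-1}$.
\item If (\ref{star}) holds, then $\ell_j \leq \min\{N, 1/\mu\}$ and $x_j \leq N$ for all $j$. If in addition $u_n < h \leq \min\{T, 1/\mu, 1/r\}$, then $u_{n-1} f_n = u_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All the quantities in (\ref{flux}) and (\ref{rec}) are continuous and nondecreasing in $T$, and $u_n/T = \prod_j \min\{1, f_j\}$. If $T_h > h$, then by continuity every plan has $u_n \leq h$ at $T = T_h$. This gives the first two claims of part 1. For a plan with one seed and $T = h\mu^{-m}$, induction gives $f_j \geq \mu$, $u_j \geq T\mu^j$ and $x_j \geq 1$, so $u_n \geq h$. In part 2, induction shows that $u_n$ changes by a factor of at most $\Lambda^C$, and we then use the monotonicity of $u_n/T$.

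For part 3, multiply the identities $u_j x_j = u_{j-1} f_j \ell_j$ over $j < n$. Each block but the last is an input exactly once, so $f_1 \cdots f_n = N \mu^m r^{k-1} x_1 \cdots x_{n-1}$, and the claim follows.

Under (\ref{star}) we have $\ell_j \leq \ell_1 = \min\{T, TN\mu, 1/\delta\} \leq \min\{N, 1/\mu\}$. Inductively, $f_j \leq N\mu$ for seeds and mutation steps, and $f_j \leq Nr \leq N/\ell_j$ for recombination steps. Hence $x_j \leq N$. Finally, the first $j$ with $u_j < h$ has $f_j < 1$ and $x_j < h$. If $j \to j'$, then $f_{j'} \leq \max\{\mu, r\} x_j < 1$, and so $x_{j'} = \ell_{j'} < h$. Following successors up to step $n$ gives $f_n < 1$.
\end{proof}

We next construct the population graphically, with ancestral lines as in \cite{H}. Place the individuals at $N$ sites, and put the following independent Poisson processes on each site, with time running over all of $\mathbb{R}$. Only marks at positive times act on the population.
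\begin{itemize}
\item Birth marks occur at rate one. Each is labeled with its parents and with the loci that they supply. Those that involve recombination, which occur at rate $r$, are called recombination marks.
\item Mutation marks occur at rate $\mu$ for each locus.
\item Selection marks occur at rate $\delta$, each with a label $U$ that is uniform on $[0,1]$. The site becomes wild type if $U$ is at most the current fraction of wild type individuals. A selection mark with $U \leq 1/2$ is called a \emph{reset}.
\end{itemize}
The additional births of complete individuals come from a further independent family of marks.

The \emph{locus $a$ line} from site $\xi$ at time $w$ is the path that runs backward in time and jumps, at each birth mark, to the parent that supplies locus $a$. It ignores all other marks. Its position at time $w - v$ is called its position at \emph{lag} $v$. At the time of a birth mark, the line is at the site carrying the mark.

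\begin{Lemma}\label{anc}
Let $M(t)$ be the number of distinct sites occupied at lag $t$ by the $N$ locus $a$ lines started at a fixed time. Then $E[M(t)^p] \leq C(1 + N/t)^p$ for $1 \leq p \leq m$.
\end{Lemma}

\begin{proof}
The process $M$ drops from $i$ to $i-1$ at rate $i(i-1)/N$. Let $H$ be the time that it takes to reach $y$, and let $\lambda = y^2/(2N)$. Since $1/(1-x) \leq e^{2x}$ on $[0, 1/2]$,
$$E[e^{\lambda H}] \leq \exp\bigg( \sum_{i > y} \frac{2\lambda N}{i(i-1)} \bigg) = e^y.$$
Therefore $P(M(t) > y) \leq e^{y - \lambda t} \leq e^{-y}$ for all integers $y \geq 4N/t$.
\end{proof}

\section{Proof of the upper bounds}

The idea is to attach a test function to each stage of a plan. Each function feeds the next under the generator, and Dynkin's formula turns this into a chain of inequalities between occupation times.

Fix $T$ satisfying (\ref{star}) and a plan with $u_n \geq h \geq 1$. Then $x_j \geq \ell_j \geq 1$ for all $j$. The steps form a tree, and the recursion does not depend on the names of the loci. We may therefore rename the loci so that every block is an interval. Let $B_i$ be the block created at step $i$, and put
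$$g_i = \frac{Y_{B_i}}{Y_{B_i} + x_i}, \qquad V_0 = 1, \qquad V_j = \prod_{i:\ B_i \mbox{\scriptsize\ available after step } j} g_i.$$
Let ${\cal L}$ be the generator of the population process.

\begin{Lemma}\label{gen}
For $j = 1, \dots, n$, in every state of the population,
$$\ell_j \, {\cal L} V_j \geq c \min\{1, f_j\} V_{j-1} - C V_j.$$
\end{Lemma}

\begin{proof}
The additional births of complete individuals can only increase $V_j$, so we ignore them. Let $V^{(i)}$ and $V^{(i,i')}$ denote the product $V_j$ with the indicated factors left out. Suppose a transition changes each $g_i$ by $\Delta_i$. Then it changes $V_j$ by at least
\begin{equation}\label{prod}
\sum_i \Delta_i V^{(i)} - \sum_{i \neq i'} (\Delta_i)^+ (\Delta_{i'})^- V^{(i,i')}.
\end{equation}
When all the factors are positive, this follows from
$$\prod (1+a) \prod (1-b) \geq \Big(1 + \sum a\Big)\Big(1 - \sum b\Big),$$
which is valid for numbers $a \geq 0$ and $b \in [0,1]$. The general case follows by continuity.

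Consider one available block $B_i$, and write $Y = Y_{B_i}$. Let $D^+$ and $D^-$ be the amounts by which $g_i$ rises and falls when $Y$ rises and falls by one. Concavity and a direct calculation give, for $Y \geq 1$,
\begin{equation}\label{gfacts}
Y D^+ \leq Y D^- \leq g_i, \qquad Y(D^- - D^+) \leq 2g_i/x_i.
\end{equation}
Let $Q$ be the probability that the newborn at a birth mark carries $B_i$, and let $R$ be the rate at which mutations create new carriers. Then $Y$ rises at rate $\alpha = (N-Y)Q + R$, and it falls at a rate $\beta \leq Y(1-Q) + \delta Y \leq 2Y$.

Only birth marks can raise $Y$ while lowering another count $Y_{B_{i'}}$, and they do so at rate at most $Q Y_{B_{i'}}$. By (\ref{gfacts}) applied to $i'$, the terms of the second sum in (\ref{prod}) with first index $i$ cost at most $m Q D^+ V^{(i)}$ per unit time. Hence
\begin{equation}\label{LV}
{\cal L} V_j \geq \sum_i V^{(i)} \big[ (\alpha - \beta - mQ) D^+ - \beta (D^- - D^+) \big],
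\end{equation}
where the quantities in the bracket are those belonging to $B_i$. Furthermore,
\begin{equation}\label{drift}
\alpha - \beta - mQ \geq (N-m) Q - (1+\delta) Y + R.
\end{equation}

We now bound $Q$ and $R$. If step $i$ is a seed, then $Q = Y/N$ and $R = \mu(N - Y)$. If it is a mutation step with input $A$, then $Q \geq (1-r)Y/N$ and $R \geq \mu(Y_A - Y)$. If it is a recombination step, its inputs $A$ and $A'$ are adjacent intervals, so
$$Q \geq (1-r)Y/N + r \nu_0 Y_A Y_{A'}/N^2.$$
By (\ref{rec}) and part 4 of Lemma \ref{basic}, the numbers $\delta$, $\mu$ and $1/N$ are at most $1/\ell_j$. So is $r$, unless steps $1, \dots, j$ are all seeds. Also, $Y_{B_{i'}} \geq x_{i'} g_{i'}$ for all $i'$. Thus in all three cases
$$\alpha - \beta - mQ \geq c f_i \prod_{i' \to i} g_{i'} - C Y/\ell_j.$$
Substitute this into (\ref{LV}), keep the positive term only for $i = j$, and use (\ref{gfacts}) together with $x_i \geq \ell_i \geq \ell_j$. Since $V^{(j)} \prod_{i' \to j} g_{i'} = V_{j-1}$, we get
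$${\cal L} V_j \geq c f_j D^+ V_{j-1} - C V_j/\ell_j,$$
where $D^+$ now belongs to $B_j$. If $Y_{B_j} \leq x_j$, then $f_j D^+ \geq f_j/(6x_j) = \min\{1, f_j\}/(6\ell_j)$, as required. Otherwise $V_j \geq V_{j-1}/2$, and the lemma holds after enlarging $C$.
\end{proof}

\begin{Prop}\label{upper}
Suppose $T \geq T_h$ and (\ref{star}) holds. If $h = 1$, then $P(\tau_m \leq CT) \geq c$ from every initial state. If $h = 1/s$ and $s \geq 4(r + \delta + \mu + 1/N)$, the same is true of $\sigma_m$.
\end{Prop}

\begin{proof}
Take a plan with $u_n \geq h$, and let $\eta$ denote $\tau_m$ or $\sigma_m$. We may assume $\eta > 0$. Put
$$q = E[e^{-\eta/(4T)}], \qquad I_j = E \int_0^{\eta} e^{-t/(4T)} V_j(t) \: dt.$$
It suffices to show that $q \geq c$. Because $0 \leq V_j \leq 1$ and $\ell_j \leq T$, Dynkin's formula and Lemma \ref{gen} give
$$\ell_j q \geq c \min\{1, f_j\} I_{j-1} - C I_j.$$
Dividing by $u_j = u_{j-1} \min\{1, f_j\} \geq \ell_j$ yields
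\begin{equation}\label{chain}
I_{j-1}/u_{j-1} \leq C(I_j/u_j + q).
\end{equation}
Now $I_0/u_0 = 4(1-q)$. If $\eta = \tau_m$, then $I_n = 0$. Iterating (\ref{chain}) gives $1 - q \leq Cq$, as required.

Suppose $\eta = \sigma_m$, and write $Y = Y_{[m]}$. While $Y < h \leq N/2$, the additional births raise $Y$ at rate at least $sY/2$. The bounds on $Q$ and $R$ above then give
\begin{equation}\label{sdrift}
{\cal L} Y \geq c f_n V_{n-1} + (s/2 - r - \delta - \mu) Y \geq c f_n V_{n-1} + sY/4.
\end{equation}
Since $s \geq 1/T$ and $Y(\sigma_m) \leq 2h$, Dynkin's formula gives $2hq \geq c f_n I_{n-1}$. As $u_{n-1} f_n \geq u_n \geq h$, it follows that $I_{n-1}/u_{n-1} \leq Cq$. We finish by iterating (\ref{chain}) as before.
\end{proof}

\begin{Lemma}\label{fix}
Suppose (\ref{shallow}) holds. From every initial state, with probability at least $c$ there is a time before $C/\mu$ at which at least $cN$ individuals are complete.
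\end{Lemma}

\begin{proof}
Consider a time interval of length $1/\mu$. A site is complete at the end of it if, during the interval, each of its $m$ lines meets a mutation mark for its own locus, and no selection mark on these lines takes effect. Let $\theta = N\mu$. If $\theta \geq 1$, then $\delta \leq 2K\mu$, so this event has probability at least $(1 - e^{-1})^m e^{-2Km}$. The expected fraction of complete individuals is then at least $c$, which implies the claim.

Suppose $\theta < 1$, so that $N\delta \leq 2K$. Once $Y_{\{1\}} = N$, selection marks have no further effect and the same argument applies. It is therefore enough to show that $Y_{\{1\}}$ reaches $N$ in expected time at most $C/\mu$. From the value $y$, it rises at rate at least $(N-y)(y+\theta)/N$ and falls at rate at most $(1+\delta)(N-y)y/N$. By comparison with the birth and death chain having these rates, the expected time is at most
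$$e^{2K} \sum_{i=0}^{N-1} \frac{N}{(N-i)(i+\theta)} \sum_{y=i}^{N-1} \prod_{l=i+1}^{y} \frac{l}{l+\theta}.$$
Since $(1 + 1/l)^{\theta} \leq 1 + \theta/l$, the product is at most $((i+1)/(y+1))^{\theta/2}$. The inner sum is then at most $2(N-i)((i+1)/N)^{\theta/2}$, and the whole expression is at most $CN/\theta = C/\mu$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{estab}]
If $\bar T_h = T_h$, then (\ref{star}) holds for $T = T_h$, and we apply Proposition \ref{upper}. Otherwise we apply Lemma \ref{fix}, taking $K_1 \geq 4$ large enough that $cN \geq 1/s$. In either case, from every state the waiting time is at most $C\bar T_h$ with probability at least $c$. The exponential tail bounds follow from the Markov property.

For the last claim of Theorem \ref{estab}, note that the newborn at a birth mark is complete with probability at least $(1-r)Y/N + r(Y/N)^2$, where $Y = Y_{[m]}$. Hence $Y$ rises at rate at least $(1 - r + s)Y(N-Y)/N$ and falls at rate at most $(1 + r + \delta)Y(N-Y)/N$. The ratio of these rates is at least $1 + s/4$. Starting from $Y \geq 1/s$, the probability of reaching zero before $N$ is therefore at most $(1 + s/4)^{-1/s} \leq 4/5$.
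\end{proof}

\section{Proof of the lower bounds}

We will extract a plan from the ancestry of a complete individual, and show that some part of that ancestry is unlikely to exist. The expected number of complete ancestries can be large even when there are usually none, so the right part has to be chosen. The same issue arises for small subgraphs of a random graph \cite{B}. The assumption on $\nu$ is not used in this section. Until the final proof, we omit the additional births of complete individuals and assume that
$$1 \leq h \leq \min\{T, 1/\mu, 1/r\} \quad \mbox{and that (\ref{star}) holds.}$$

A \emph{witness} consists of a site, a time $w \leq T$, and lags $a_1, \dots, a_m \in [h-1, w]$ with two properties.
\begin{itemize}
\item For each $i$, the locus $i$ line from this site at time $w$ meets a mutation mark for locus $i$ at lag $a_i$, and it meets no reset at a smaller lag.
\item The $m$ lines coincide at all lags up to $h-1$.
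\end{itemize}
The witness is \emph{young} if $\delta \geq 1/N$ or if all the $a_i$ are at most $N$. The following is the main estimate.

\begin{Prop}\label{lower}
The probability that a young witness exists is at most $C(T/T_h)^c$.
\end{Prop}

\subsection{The plan of a witness}

The $m$ lines may separate and rejoin many times. We first prune them to a tree. The \emph{leader} of a block is the locus of the earliest seed that the block contains.

\begin{Lemma}\label{prune}
Almost surely, to every witness we can assign a plan, and to each step $j$ a site $\xi_j$ and a time $w_j$, with $0 \leq w_1 \leq \dots \leq w_n \leq w - (h-1)$, such that the following hold.
\begin{enumerate}
\item A seed or mutation step lies at the mutation mark of its new locus. A recombination step either lies at a recombination mark or is \emph{free}, meaning that $w_j$ is a multiple of $1/r$ and $w - w_j \geq 1/r$. Different steps use different marks.
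\item Every step that is not a seed has $w - w_j < 2/r$.
\item If $a$ is the leader of the block created at step $j$, then the locus $a$ line of the witness passes through step $j$ and through its successor, if there is one.
\end{enumerate}
\end{Lemma}

\begin{proof}
For this proof, number the loci so that $a_1 > \dots > a_m$, and let $\lambda_i(v)$ be the position of the $i$th line at lag $v$. Choose $\varrho \in [1/r, 2/r)$ so that $w - \varrho$ is a multiple of $1/r$, with $\varrho = \infty$ if $r = 0$.

Let segment 1 be $\lambda_1$ restricted to $[0, a_1]$. For $i \geq 2$, let $v_i$ be the largest lag in $[0, \min\{a_i, \varrho\}]$ at which $\lambda_i$ lies on one of the segments $1, \dots, i-1$. The maximum is attained because the lines are left-continuous step functions of the lag, and it is at least $h-1$. Let $p(i)$ be the smallest index of a segment containing this point. Let segment $i$ be $\lambda_i$ restricted to $[v_i, a_i]$.

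Locus 1 gives a seed at lag $a_1$. If $v_i = a_i$, then locus $i$ gives a mutation step at this lag, which adds $i$ to the block of segment $p(i)$. If $v_i < a_i$, then locus $i$ gives a seed at lag $a_i$, which starts the block of segment $i$. It also gives a recombination step at lag $v_i$, which adds the block of segment $i$ to that of segment $p(i)$.

The minimality of $p(i)$ ensures that $v_i > v_{p(i)}$ unless $p(i) = 1$. In order of decreasing lag, a segment's seed therefore comes first, then all the additions to it, and then its own addition to another segment. So the steps form a plan. Ties occur only at lag $\varrho$ and can be broken arbitrarily. The leader of the block of segment $i$ is $i$, so claims 2 and 3 hold.

A recombination step with $v_i = \varrho$ is free. If $v_i < \min\{a_i, \varrho\}$, then $\lambda_i$ and $\lambda_{p(i)}$ separate at lag $v_i$, so there is a recombination mark there. Just beyond this mark, segments $i$ and $p(i)$ occupy both parents. Any line $\lambda_{i'}$ with $i' > i$ that passes through the mark is thus still on an earlier segment just beyond it. Hence the mark is not used twice.
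\end{proof}

The \emph{scale} $t_j$ of step $j$ is the largest number in $\{1, 2, 4, \dots\}$ that is at most $\max\{1, w - w_j\}$. By Lemma \ref{prune},
\begin{equation}\label{admiss}
T \geq t_1 \geq \dots \geq t_n \geq h/3, \quad \mbox{and } t_j \leq 2/r \mbox{ unless steps } 1, \dots, j \mbox{ are all seeds.}
\end{equation}

\subsection{A first moment estimate}

Fix a plan and scales satisfying (\ref{admiss}). Let $c_0 = 1/(32m)$. Put $\omega_j = \mu t_j e^{-c_0 \delta t_j}$ for seeds and mutation steps, and $\omega_j = r t_j e^{-c_0 \delta t_j}$ for recombination steps. Call a nonempty set $F$ of steps \emph{closed} if $i \to j$ and $j \in F$ imply $i \in F$. The \emph{roots} of $F$ are its elements that have no successor in $F$.

\begin{Lemma}\label{moment}
Let $F$ be closed, and let $t_*$ be its smallest scale. The probability that some young witness has the given plan, and the given scales on $F$, is at most
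$$C \, \frac{T}{t_*} \prod_{\rho \mbox{\scriptsize\ a root of } F} \frac{N}{t_\rho} \ \prod_{j \in F} \omega_j.$$
\end{Lemma}

\begin{proof}
Let $t^*$ be the largest scale in $F$. At the cost of a constant factor, we may specify which steps are free. We also specify the interval $[q, q + t_*)$, with $q$ a multiple of $t_*$, that contains $w$. There are at most $2T/t_*$ choices of $q$. Each $w_j$ with $j \in F$ then lies in the window $[q - 2t_j, q + t_*]$, whose length is at most $3t_j$.

Below, the line associated with a step is always the line for the locus that leads its block. A witness provides points $(\xi_j, w_j)$ for $j \in F$, of the kinds listed in Lemma \ref{prune}, with the following properties.
\begin{enumerate}
\item[(a)] A step that is not a root lies on the line from the point of its successor.
\item[(b)] A root $\rho$ with $t_\rho > 1$ lies on the line from some site $\xi'_\rho$ at time $w_\rho + t_\rho/2$. This point in turn lies on a line from time $w_\rho + t_\rho$.
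\item[(c)] Let $\rho$ be the root whose block contains the earliest seed in $F$. Its line, started from the point $(\xi'_\rho, w_\rho + t_\rho/2)$ if $t_\rho > 1$ and from $(\xi_\rho, w_\rho)$ otherwise, meets no reset for a time $(t^*/4 - 2)^+$.
\end{enumerate}
To check (c), let $a$ be the lag of that seed, whose locus leads the block of $\rho$. The starting point has lag at most $\max\{3a/4, 2\}$, and $a \geq t^*$ unless $t^* = 1$.

We bound the expected number of such configurations. Resets are independent of the lines and the mutation marks, so (c) contributes a factor of at most $Ce^{-\delta t^*/8}$. For the other marks we use the multivariate Mecke formula \cite[Theorem 4.4]{LP}. It states that the expected sum of a function over tuples of distinct points of a Poisson process is the integral, against the intensity, of its expectation with those points added to the process. Integrating the time of step $j$ over its window contributes at most $3\mu t_j$ or $3r t_j$. For a free step we sum over the multiples of $1/r$ in the window. There are at most $5rt_j$ of them, because $t_j > 1/(2r)$.

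It remains to count the choices of sites, with the times and labels of the added marks fixed. We choose the sites $\xi_j$ and $\xi'_\rho$ in order of decreasing time, taking successors first in case of ties. The sites $\xi_j$ covered by (a) and (b) are determined by the earlier choices. A root with $t_\rho = 1$ has $N$ possible sites.

For a root with $t_\rho > 1$, divide $(w_\rho + t_\rho/2, w_\rho + t_\rho]$ into $2m$ equal intervals. One of them contains none of the times $w_j$. The number of choices for $\xi'_\rho$ is at most the number $M_\rho$ of distinct lines that remain after all $N$ lines are followed backward across this interval. The variable $M_\rho$ is not affected by the added marks, and it has the law of $M(t_\rho/(4m))$. By H\"older's inequality and Lemma \ref{anc}, the expected number of choices of sites is at most $C\prod_\rho (1 + N/t_\rho)$.

For a young witness, $1 + N/t_\rho \leq 2(1 + \delta t^*) N/t_\rho$. Finally, since $|F| \leq 2m$,
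$$(1 + \delta t^*)^m e^{-\delta t^*/8} \leq C e^{-\delta t^*/16} \leq C \prod_{j \in F} e^{-c_0 \delta t_j}. \qedhere$$
\end{proof}

To choose $F$, we run a version of the recursion with the scales $t_j$ in place of $\ell_j$. Let $\hat u_0 = T$. Let $\hat f_j$ be $e^{-c_0 \delta t_j}$ times the right-hand side of (\ref{flux}), with each $x_i$ replaced by $\hat x_i$, and put
$$\hat u_j = \hat u_{j-1} \min\{1, \hat f_j\}, \qquad \hat x_j = t_j \max\{1, \hat f_j\}.$$

\begin{Lemma}\label{prefix}
For each $j$, the probability that some young witness has the given plan, and has $t_1, \dots, t_j$ as its first $j$ scales, is at most $C \hat u_j/t_j$.
\end{Lemma}

\begin{proof}
Let ${\cal T}_i$ be the smallest closed set containing step $i$. Put
$$b_i = \frac{N}{t_i} \prod_{i' \in {\cal T}_i} \omega_{i'}, \qquad \pi_i = \prod_{i' \in {\cal T}_i} \min\{1, \hat f_{i'}\}.$$
We claim that
\begin{equation}\label{bpi}
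b_i = \hat f_i \prod_{i' \to i} \pi_{i'}, \qquad \mbox{and hence} \qquad t_i b_i = \hat x_i \pi_i.
\end{equation}
Indeed, $b_i = (N\omega_i/t_i) \prod_{i' \to i} (t_{i'} b_{i'}/N)$. Substituting $t_{i'} b_{i'} = \hat x_{i'} \pi_{i'}$ gives (\ref{bpi}) by induction for each of the three kinds of steps. In particular, $b_i = \pi_i$ whenever $\hat f_i < 1$.

Let $F$ be the union of the sets ${\cal T}_i$ over those $i \leq j$ with $\hat f_i < 1$. If $F$ is empty, then $\hat u_j = T \geq t_j$ and there is nothing to prove. Otherwise $F$ is the disjoint union of the sets ${\cal T}_\rho$ over its roots, and each root has $\hat f_\rho < 1$. Therefore
$$\hat u_j = T \prod_\rho \pi_\rho = T \prod_\rho b_\rho.$$
The result follows from Lemma \ref{moment}, because $t_* \geq t_j$.
\end{proof}

\subsection{Comparing the two recursions}

The next lemma shows that one of these bounds is always small. The margin is large enough to sum over the scales without losing a logarithmic factor. Let $\epsilon = T/T_h$ and
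$$E_j = \prod_{i=1}^j \max\{t_i/\ell_i, \, \ell_i/t_i\}.$$

\begin{Lemma}\label{compare}
There are constants $\gamma, \epsilon_0 > 0$, depending only on $m$, such that if $\epsilon < \epsilon_0$, then for every plan and all scales satisfying (\ref{admiss}) there is a $j$ with
\begin{equation}\label{bad}
\hat u_j/t_j \leq (\epsilon/E_j)^{\gamma}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $D = 6^{2m}$ and $\gamma = 1/(2D+2)$. Suppose that $\epsilon < 1/3$ and that (\ref{bad}) fails for every $j$. Put $\Lambda = (E_n/\epsilon)^{\gamma}$ and $\Gamma = 2\Lambda(1 + \delta t_1)$. Then $t_j \leq \Lambda \hat u_j$ for all $j$, and by (\ref{admiss}),
$$t_j \leq \Gamma \min\{\hat u_j, 1/\kappa_j\}.$$

We claim that $\hat u_j/u_j$, $t_j/\ell_j$ and $\hat x_j/x_j$ are all at most $\Gamma^{6^j}$. Suppose this holds for the earlier steps, and let $d = 6^{j-1}$. Then we obtain in turn
$$\hat f_j/f_j \leq \Gamma^{2d}, \qquad \hat u_j/u_j \leq \Gamma^{3d}, \qquad t_j/\ell_j \leq \Gamma^{3d+1}, \qquad \hat x_j/x_j \leq \Gamma^{5d+1},$$
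which proves the claim. By part 1 of Lemma \ref{basic}, we have $\ell_n \leq u_n \leq \epsilon h \leq t_n$. Consequently
\begin{equation}\label{Ebound}
E_n \prod_{j<n} \frac{t_j}{\ell_j} = \frac{t_n}{\ell_n} \prod_{j<n} \max\{1, t_j/\ell_j\}^2 \leq \Gamma^D.
\end{equation}

The calculation in part 3 of Lemma \ref{basic} also gives
$$\hat u_{n-1} \hat f_n = T N \mu^m r^{k-1} t_1 \cdots t_{n-1} \prod_{j \leq n} e^{-c_0 \delta t_j}.$$
Comparing this with parts 3 and 4 of that lemma, and then using (\ref{Ebound}), we get
$$\frac{h}{3} \leq t_n \leq \Lambda \hat u_{n-1} \hat f_n \leq \Lambda u_n e^{-c_0 \delta t_1} \prod_{j<n} \frac{t_j}{\ell_j} \leq \frac{\epsilon h}{E_n} \Lambda \Gamma^D e^{-c_0 \delta t_1}.$$
Since $(1 + \delta t_1)^D e^{-c_0 \delta t_1} \leq C$, it follows that
$$1 \leq C \Lambda^{D+1} \epsilon/E_n = C(\epsilon/E_n)^{1/2} \leq C\epsilon^{1/2}.$$
This is impossible if $\epsilon$ is small enough.
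\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
We may assume $\epsilon < \epsilon_0$. By Lemma \ref{compare}, every witness satisfies (\ref{bad}) for some $j$, and this condition involves only the plan and $t_1, \dots, t_j$. By Lemma \ref{prefix}, the probability that a young witness exists is at most
$$C \sum_{\mbox{\scriptsize plans}} \ \sum_j \ \sum_{t_1, \dots, t_j} (\epsilon/E_j)^{\gamma}.$$
The $t_i$ run over powers of two, so the innermost sum is bounded by $\epsilon^{\gamma}$ times a product of convergent geometric series. The total is at most $C\epsilon^{\gamma}$.
\end{proof}

\subsection{Completing the proof}

Let $\zeta$ be the first time at which fewer than $N/2$ individuals are wild type. Every reset up to time $\zeta$ takes effect.

\begin{Lemma}\label{zeta}
We have $P(\zeta \leq T) \leq C\mu T$. If (\ref{deep}) holds, then $P(\zeta \leq T) \leq C\mu^{2m} T$. The probability that there is a witness which is not young is at most $C\mu T$, and it is zero if (\ref{deep}) holds.
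\end{Lemma}

\begin{proof}
Let $\theta = N\mu$. The process $\sum_a Y_{\{a\}}(t) - m\theta t$ is a supermartingale, and $\sum_a Y_{\{a\}}(\zeta) > N/2$. Optional stopping gives the first bound.

For the second, let $Y = Y_{\{a\}}$ and $\lambda = \delta/8$. Before time $\zeta$, the process $Y$ rises at rate at most $Y(N-Y)/N + \theta$ and falls at rate at least $Y(N-Y)/N + \delta Y/2$. Hence
$${\cal L} e^{\lambda Y} \leq \lambda (2\theta - \delta Y/4) e^{\lambda Y} \leq e^{2\theta},$$
where the last step uses that the middle expression is positive only when $\lambda Y < \theta$. Thus $E[e^{\lambda Y(T \wedge \zeta)}] \leq 2Te^{2\theta}$. At time $\zeta$, some locus has $Y > N/(2m)$. Under (\ref{deep}) we have $e^{\lambda N/(2m)} \geq e^{2\theta} \mu^{-2m}$, and the second bound follows.

A witness that is not young requires $\delta < 1/N$. It also requires a mutation mark in $[0,T]$ that lies on a line, for the same locus, started $N$ time units later. By Lemma \ref{anc}, the expected number of such marks is at most $m \mu T E[M(N)] \leq C\mu T$.
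\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{main} and \ref{estab}]
We may assume that $t \leq \bar T_h/2$, so (\ref{star}) holds for both $T = t$ and $T = 2t$. Note that $T_h \leq h\mu^{-m} \leq \mu^{-2m}$. Proposition \ref{lower} and Lemma \ref{zeta} therefore give
\begin{equation}\label{total}
P(\zeta \leq T) + P(\mbox{a witness exists}) \leq C(T/\bar T_h)^c.
\end{equation}
Take $h = 1$ and $T = t$. If $\tau_m \leq t < \zeta$, then the first complete individual provides a witness, by choosing the most recent mutation mark for locus $a$ on its locus $a$ line. This proves Theorem \ref{main}.

Now take $h = 1/s$ and $T = 2t$. Let $P_s$ and $P_0$ be the laws with and without the additional births of complete individuals. Under both laws, $\sigma_m$ is the first time that $Y_{[m]} \geq h$. We first work under $P_0$.

At time $\sigma_m$, the set ${\cal C}$ of complete sites has between $h$ and $2h$ elements. Let $Z$ be the number of sites at time $\sigma_m + h$ whose locus 1 line, followed back to time $\sigma_m$, ends in ${\cal C}$ and meets no recombination or selection mark. Conditionally on the past at time $\sigma_m$, symmetry gives
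$$E[Z] = |{\cal C}| e^{-(r+\delta)h} \geq h/e.$$
The number of locus 1 descendants of ${\cal C}$ is a martingale whose jump rate is at most twice its value, so $E[Z^2] \leq |{\cal C}|^2 + 2|{\cal C}|h \leq 8h^2$. Hence $Z > 0$ with conditional probability at least $1/(8e^2)$. If $\sigma_m \leq \min\{t, \zeta\}$, any site counted by $Z$ provides a witness. By (\ref{total}),
\begin{equation}\label{P0}
P_0(\sigma_m \leq t) \leq C(t/\bar T_h)^c.
\end{equation}

To pass to $P_s$, write $Y = Y_{[m]}$. A given incomplete site becomes complete at rate at least $Y/(2N)$ under $P_0$, and this rate is larger by $sY/N$ under $P_s$. All other rates agree. Since $b' \log(b'/b) - b' + b \leq (b'-b)^2/b$ for $b, b' > 0$, the relative entropy $H$ of $P_s$ with respect to $P_0$, for the population process stopped at time $\sigma_m \wedge t$, satisfies
$$H \leq 2s^2 E_s \int_0^{\sigma_m \wedge t} Y(v) \: dv \leq 2s^2 \cdot \frac{4}{s} \cdot 2h = 16.$$
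Here we used ${\cal L}Y \geq sY/4$, which is the part of (\ref{sdrift}) that does not involve $\nu$. The entropy inequality $P_s(A) \log(1/P_0(A)) \leq H + \log 2$ and (\ref{P0}) now give the bound in Theorem \ref{estab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mono}]
Recombining with probability $r' \leq r$ and law $\nu'$ is the same as recombining with probability $r$ and a law that is a mixture of $\nu'$ and the point mass at $[m]$. The lower bounds were proved for every law. The second claim follows by combining the lower bound for $r'$ with the upper bound for $r$.
\end{proof}

\section{Proof of Theorems \ref{diff} and \ref{valley}}

For Theorem \ref{diff}, we need to estimate $T_1$. By part 2 of Lemma \ref{basic}, we may take $\mu = 1/N$. Write $T = N\epsilon$ with $\epsilon \leq 1$, and $\rho = Nr$.

Seeds have $f_j = 1$ and $x_j \leq T$. For the other steps, both $u_j$ and $x_j$ are at most $u_{j-1} f_j$. Replacing these inequalities by equalities gives upper bounds of the form $N\epsilon^e \rho^d$, where the label $(e,d)$ is computed as follows. Seeds have label $(1,0)$, and a running label also starts at $(1,0)$. Every other step adds the labels of its inputs to the running label, and adds a further $(0,1)$ if it is a recombination step. The new block receives the new running label. If $(e,d)$ is the final label, then
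\begin{equation}\label{label}
u_n \leq N \epsilon^e \rho^d.
\end{equation}
Suppose the seeds come first. Then equality holds in (\ref{label}) if $\rho\epsilon \leq 1$, because all $f_j \leq 1$ and all $u_j \leq 1/r$. If no step before the last is a recombination step, then $\rho\epsilon^2 \leq 1$ is enough, because the mutation steps have $u_j \leq N\epsilon^2 \leq 1/r$, and $f_n \leq 1$.

\begin{Lemma}\label{fifo}
The smallest value of $e$ among plans with $k$ seeds is $w_{m,k}$. It is attained by doing the seeds first, then the mutation steps, then the recombination steps, always using the oldest available blocks.
\end{Lemma}

\begin{proof}
Number the seeds $1, \dots, k$, and number the other steps $k+1, \dots, k+m-1$ in order. The first coordinates of the labels are nondecreasing in this numbering. That of step $k+j$ is one plus the sum of those of all the inputs used in steps $k+1, \dots, k+j$. At most $m-k$ of these are mutation steps, so at least $j + (j+k-m)^+$ different blocks have been used. By induction, the first coordinate for step $k+j$ is at least $z_{k+j}$. The plan described gives equality at every step.
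\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
For part 2, take $\rho = 1$. Then (\ref{label}) and Lemma \ref{fifo} give $T_1 = N^{1 - 1/w_m}$. To estimate $w_m$, put $y_i = z_{k+m-1-i}$ for $0 \leq i \leq m-2$. By (\ref{zdef}), for every $k$,
$$y_i \geq 1 + \sum_{i' = 2i+1}^{m-2} y_{i'}.$$
When $k = m$, the reverse inequality holds with $m+1$ in place of the initial $1$. Hence $b_m \leq w_m \leq (m+1) b_m$, where $b_m$ is the number of finite integer sequences $1 = d_0 < d_1 < \dots < d_l \leq m-1$ with $d_{i+1} \geq 2d_i$.

Such a sequence has $l \leq \log_2 m$ and $d_{l-i} \leq m2^{-i}$. Therefore
$$\log b_m \leq \frac{(\log m)^2}{2\log 2} + O(\log m).$$
Conversely, fix $\eta > 0$. We obtain such a sequence by choosing one integer from each interval $[(2+\eta)^i, (1 + \eta/2)(2+\eta)^i]$, for all $i$ that exceed a constant depending on $\eta$ and for which the interval lies below $m-1$. This gives
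$$\log b_m \geq \frac{(\log m)^2}{2\log(2+\eta)} - O(\log m).$$
Letting $\eta \rightarrow 0$ completes the proof of part 2. (The same growth rate occurs for the number of partitions into powers of two \cite{M}.)

For part 1, let $\beta = 1 - F_{m+2}/2^{m-1}$, and take $r = r_m$ and $\epsilon = N^{-2^{-(m-1)}}$. Then $\rho = N^{-\beta}$, and the right-hand side of (\ref{label}) is at most one exactly when
\begin{equation}\label{thresh}
e/2^{m-1} + d\beta \geq 1.
\end{equation}
We check that this holds for every plan. For $m = 2$, the labels are $(2,0)$ and $(3,1)$. For $m = 3$, they are $(4,0)$, $(5,1)$, $(6,2)$ and $(7,3)$. All of these give equality.

For $m \geq 4$ we have $\beta \geq 0$. One seed gives equality in (\ref{thresh}). Two seeds give $e \geq F_{m+2}$ and $d \geq 1$, so (\ref{thresh}) holds. With three or more seeds, the last recombination step has an input that comes from an earlier one, so $d \geq 3$. Then (\ref{thresh}) holds for $m \geq 6$ because $\beta \geq 11/32$, for $m = 5$ because $e \geq 13$ and $\beta = 3/16$, and for $m = 4$ because $e \geq 8$.

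It follows that $T_1 \geq N^{1 - 2^{-(m-1)}}$ when $r = r_m$. When $r = 0$, the single label $(2^{m-1}, 0)$ gives $T_1 = N^{1 - 2^{-(m-1)}}$. Corollary \ref{mono} and part 2 of Lemma \ref{basic} now give the first claim of part 1.

For the second claim, fix $A \geq 1$, and take $r = Ar_m$ and $\epsilon = A^{-1/F_{m+2}} N^{-2^{-(m-1)}}$. Then $\rho\epsilon^2 \rightarrow 0$. The plan of Lemma \ref{fifo} with $k = 2$ has label $(F_{m+2}, 1)$, so it has $u_n = 1$ for large $N$. Thus
$$T_1 \leq A^{-1/F_{m+2}} N^{1 - 2^{-(m-1)}}.$$
Since $A$ is arbitrary, the claim follows from Corollary \ref{mono}.

For part 3, take $r = 1$. Only seeds can have $\ell_j > 1$, so part 3 of Lemma \ref{basic} gives $u_n \leq T^{m+1} N^{1-m}$. Conversely, let $T = N^{(m-1)/(m+1)}$. Use $m$ seeds first, and then add them one at a time to a single block. By induction, the step that creates a block of size $i \geq 2$ has $u_{j-1} f_j = T^{i+1} N^{1-i} \geq 1$, and so $u_j \geq 1$ and $\ell_j = 1$. Hence $T_1 = N^{(m-1)/(m+1)}$.
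\end{proof}

\begin{proof}[Proof of Theorem \ref{valley}]
Let $\kappa = \max\{r, \delta\}$. Seeds have $\ell_j \leq 1/\delta$, and the other steps have $\ell_j \leq 1/\kappa$. By part 3 of Lemma \ref{basic}, every plan has
$$u_n \leq T N \mu^m r^{k-1} \delta^{-k} \kappa^{-(m-2)} \leq T N \kappa (\mu/\delta)^m.$$
This shows that $T_h$ is at least the stated value.

Conversely, let $T$ equal that value. If $r \leq \delta$, use one seed. Otherwise, use $m$ seeds first and add them one at a time to a single block. The seeds have $u_j = T$ and $x_j = N\mu/\delta$. By induction, the step that creates a block of size $i \geq 2$ has $u_{j-1} f_j = h(\delta/\mu)^{m-i}$. Indeed, for $i < m$ this number is at least $h\delta/\mu \geq \max\{h, 1/\delta\}$, so that $u_j \geq \max\{h, 1/\delta\}$ and $\ell_j = 1/\kappa$, which gives the formula for the next step. At $i = m$ we obtain $u_n = h$.
\end{proof}

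\end{document}
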